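\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[inner=2.5cm,outer=2.5cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\morl}{\operatorname{morl}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
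\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Morley forms, subresultants, and generators of the ideal of inertia forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{inertia forms, Jouanolou duality, Morley forms, resultants, subresultants, Buchsbaum--Rim complex.}
\subjclass[2020]{13P15, 13D45, 13C40, 14M12.}

\begin{abstract}
The inertia forms of two generic binary forms are generated by determinants built from Morley forms and Sylvester matrices. With multivariate subresultants, the same construction is available for $n$ generic forms in $n$ variables. We determine, over every field, exactly when it produces all inertia forms. For $n\ge 3$ forms of degree at least two, this happens for five degree sequences and no others. We also show that further generators are required in every degree from $2$ to $d-2$, where $d$ is the least degree of the forms.
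\end{abstract}

\maketitle

\section{Introduction}

\noindent
1.1. \textbf{Inertia forms and subresultants.}
\smallskip

Let $f_1,\ldots,f_n$ be the generic forms of degrees $2\le d_1\le\cdots\le d_n$ in the variables $x_1,\ldots,x_n$, and let $A$ be the polynomial ring on their coefficients. An \emph{inertia form} is an element of
$$
\TT\;=\;(f_1,\ldots,f_n):(x_1,\ldots,x_n)^\infty\;\subset\;A[x_1,\ldots,x_n].
$$
These are the equations that hold at every nontrivial solution of every system of the given degrees. The inertia forms of degree zero are the multiples of the resultant. The problem of describing all of them goes back to Hurwitz \cite{Hu}.

Jouanolou \cite{Jo1,Jo2,Jo3} converted this problem into linear algebra over $A$. Put $B=A[x_1,\ldots,x_n]/(f_1,\ldots,f_n)$ and $\delta=\sum_i(d_i-1)$. By his duality theorem, the inertia forms of degree $\nu$, taken modulo the $f_i$, are obtained by applying the $A$-linear functionals on $B_{\delta-\nu}$ to the Morley form. It remains to find these functionals.

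There is one standard supply. If $B_t$ has rank $r$, it carries an alternating form $\Delta_t:\wedge^rB_t\to A$, whose values on monomials are Chardin's multivariate subresultants \cite{Ch}. Fixing $r-1$ arguments gives a functional, and we call the corresponding inertia form a \emph{subresultant form}. In the extreme degrees one recovers the resultant and the Sylvester forms. For $n=2$ the subresultant forms and $f_1,f_2$ generate $\TT$. This description is due to Jouanolou; see \cite{Jo3} and the account in \cite{Bu}, where it is applied to Rees algebras of plane curves.

Our goal is to decide whether the solution for binary forms remains valid in more variables. To our knowledge, this has not been determined before.

\medskip
\noindent
1.2. \textbf{Generators of the ideal of inertia forms.}
\smallskip

Let $\SSS\subset\TT$ be the ideal generated by $f_1,\ldots,f_n$ and the subresultant forms of all degrees. Our first main result (Theorem~\ref{thm_classification}) is that, over any field,
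$$
\SSS=\TT\quad\Longleftrightarrow\quad n=2\ \text{ or }\ (d_1,\ldots,d_n)\in\big\{(2,2,2),\,(2,2,3),\,(2,3,3),\,(3,3,3),\,(2,2,2,2)\big\}.
$$
This gives explicit generators of $\TT$ for the five listed sequences, and shows that the binary description fails for every other sequence with $n\ge3$.

The second main result (Theorem~\ref{thm_every_degree}) shows that the failure cannot be repaired in a bounded number of degrees. If $n\ge 3$ and $2\le\nu\le d_1-2$, then every homogeneous generating set of $\TT$ has at least
$$
\binom{\nu+n-2}{n-2}-\nu(n-2)\;\ge\;1
$$
elements of degree $\nu$ that lie outside $\SSS$. For three ternary quartics we write down an inertia form of degree two outside $\SSS$ (Example~\ref{ex_quartics}).

Both the failure of generation and the lower bound are detected at special systems whose zeros are simple and impose dependent conditions in degree $\nu$. Jouanolou's duality for $\Ext^1$ shows that all subresultant forms of degree at most $\nu$ specialize into the ideal of such a system. On the other hand, over the completion of $A$ the zeros can be separated, and interpolation gives inertia forms that do not specialize into that ideal.

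We do not solve Hurwitz's problem in full. Outside the cases listed above, we prove that more generators are needed, but we do not give a complete generating set.

\medskip
\noindent
\textbf{Outline.}
Section~\ref{sect_duality} recalls the duality and defines the subresultant forms. Section~\ref{sect_local} describes inertia forms near a system with finitely many simple zeros. The classification is proved in Section~\ref{sect_class}, and Section~\ref{sect_new} contains the lower bound and the example.

\section{Jouanolou duality and subresultant forms}\label{sect_duality}

The following notation is used throughout the paper.

\begin{setup}\label{setup_main}
Let $\kk$ be a field, $n\ge2$, and $2\le d_1\le\cdots\le d_n$. Let $R=\kk[x_1,\ldots,x_n]$, let
$$
A=\kk\big[c_{i,\alpha}\mid 1\le i\le n,\ |\alpha|=d_i\big],
$$
and let $P=A\otimes_\kk R$. Degrees always refer to the variables $x_j$. Set
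$$
f_i=\sum_{|\alpha|=d_i}c_{i,\alpha}x^\alpha,\qquad I=(f_1,\ldots,f_n),\qquad B=P/I,\qquad \mm=(x_1,\ldots,x_n)P,\qquad \TT=I:\mm^\infty .
$$
Let $\delta=\sum_i(d_i-1)$, and define $h_t$ by $\sum_t h_tz^t=\prod_i(1+z+\cdots+z^{d_i-1})$.
\end{setup}

We use the following classical facts (see \cite{Jo1}). The sequence $f_1,\ldots,f_n$ is regular. The ideal $\TT$ is prime, and $\TT_0$ is generated by the resultant $\Res$. In particular, the degree $t$ strand of the Koszul complex is a free $A$-resolution of $B_t$, and $B_t$ has rank $h_t$.

Write $f_i(x)-f_i(y)=\sum_j(x_j-y_j)f_{ij}(x,y)$ with $f_{ij}$ homogeneous of degree $d_i-1$. For $t+\nu=\delta$, the \emph{Morley form} $\morl_{(t,\nu)}\in B_t\otimes_AB_\nu$ is the component of bidegree $(t,\nu)$ of the class of $\det(f_{ij})$ in $B\otimes_AB$.

\begin{theorem}[Jouanolou \cite{Jo2,Jo3}; see also \cite{CPU}]\label{thm_Jou}
Let $0\le\nu\le\delta$ and $t=\delta-\nu$.
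\begin{enumerate}
\item[(i)] The map
$$
\Theta:\Hom_A(B_t,A)\longrightarrow \HH^0_\mm(B)_\nu=\TT_\nu/I_\nu,\qquad u\mapsto(u\otimes\mathrm{id})\big(\morl_{(t,\nu)}\big)
$$
is an isomorphism of $A$-modules.
\item[(ii)] There is an isomorphism of $A$-modules $\Ext^1_A(B_t,A)\cong\HH^1_\mm(B)_\nu$.
\end{enumerate}
Moreover, $\TT$ and $I$ agree in all degrees greater than $\delta$.
\end{theorem}

Let $0\le t\le\delta$ and $r=h_t\ge1$. The module $\Hom_A(\wedge^rB_t,A)$ is reflexive of rank one over the factorial ring $A$, so it is free. We fix a generator $\Delta_t$, which is unique up to a nonzero scalar.

\begin{definition}\label{def_subres}
For $b_1,\ldots,b_{r-1}\in B_t$, we call
$$
\Delta_t(b_1\wedge\cdots\wedge b_{r-1}\wedge-)\;\in\;\Hom_A(B_t,A)
$$
a \emph{subresultant functional}. Any lift to $P_{\delta-t}$ of its image under $\Theta$ is a \emph{subresultant form}. We denote by $\SSS\subset\TT$ the ideal generated by $I$ and all subresultant forms.
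\end{definition}

\begin{remark}\label{rem_field}
The formation of $\TT$, $\Delta_t$ and $\SSS$ commutes with extension of the ground field. By faithful flatness, it suffices to prove our two main theorems over the algebraic closure. \emph{From now on $\kk$ is algebraically closed.} We identify the closed points of $\Spec(A)$ with the \emph{systems} $g=(g_1,\ldots,g_n)\in\bigoplus_iR_{d_i}$.
\end{remark}

The module $B_t$ is presented by the Macaulay matrix
$$
\varphi_t:\bigoplus_{i}P_{t-d_i}\longrightarrow P_t,\qquad (a_i)\mapsto\sum_ia_if_i ,
$$
which is injective for $t<d_1+d_2$. The next lemma isolates the argument that is used for binary forms.

\begin{lemma}\label{lem_BR}
Let $0\le t\le\delta$. The subresultant functionals generate $\Hom_A(B_t,A)$, and hence $\SSS_{\delta-t}=\TT_{\delta-t}$, in each of the following cases:
\begin{enumerate}
\item[(i)] $t<d_1$ or $t=\delta$;
\item[(ii)] $d_1\le t<d_1+d_2$, and the systems with a nonzero syzygy of degree $t$ form a set of codimension at least $h_t+1$.
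\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $t<d_1$, then $B_t$ is free and the claim is clear. If $t=\delta$, then $r=1$ and $\Delta_\delta$ generates $\Hom_A(B_\delta,A)$ by definition.

(ii) The matrix $\varphi_t$ has $r=h_t$ more rows than columns, and by hypothesis its ideal of maximal minors has grade at least $r+1\ge2$. These minors therefore have no common factor. Up to a scalar, this gives
$$
\Delta_t(b_1\wedge\cdots\wedge b_r)=\det(\varphi_t\mid b_1\mid\cdots\mid b_r).
$$
The same grade condition makes the Buchsbaum--Rim complex of the transpose $\varphi_t^*$ acyclic (\cite{BR}, \cite[Theorem A2.10]{E}). Thus $\Ker(\varphi_t^*)=\Hom_A(B_t,A)$ is generated by the vectors of signed maximal minors given by Cramer's rule. These vectors are the subresultant functionals in which $b_1,\ldots,b_{r-1}$ are monomials.
\end{proof}

In case (ii), each subresultant form is a single determinant. It is obtained by appending to $\varphi_t$ the columns $b_1,\ldots,b_{r-1}$ and the column of coefficients of the Morley form.

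\section{Systems with finitely many simple zeros}\label{sect_local}

In this section we compare $\SSS$ and $\TT$ after specializing the coefficients.

\begin{setup}\label{setup_local}
Let $g$ be a system whose zero scheme $Z=\{p_1,\ldots,p_e\}\subset\PP^{n-1}$ is finite and reduced. Let $\nn\subset A$ be the maximal ideal of $g$, let $\widehat A$ be the $\nn$-adic completion of $A$, and let $\widehat P=\widehat A\otimes_\kk R$. We write $\TT(g)$ and $\SSS(g)$ for the images of $\TT$ and $\SSS$ in $P/\nn P=R$, so that
$$
(g)\;\subset\;\SSS(g)\;\subset\;\TT(g).
$$
A finite set of points is \emph{independent in degree $\nu$} if it imposes independent conditions on $R_\nu$, and \emph{dependent in degree $\nu$} otherwise. A set that is independent in one degree is independent in all larger degrees.
\end{setup}

\begin{lemma}\label{lem_local}
Assume Setup~\ref{setup_local}. There are proper ideals $\aaa_j\subset\widehat A$ and vectors $\widetilde p_j\in\widehat A^{\,n}$ lifting coordinate vectors of the $p_j$ such that, for every $\nu\ge0$, evaluation at the $\widetilde p_j$ fits into an exact sequence
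$$
0\to\TT_\nu\otimes_A\widehat A\to\widehat P_\nu\to\bigoplus_{j=1}^e\widehat A/\aaa_j\to\HH^1_\mm(B)_\nu\otimes_A\widehat A\to0 .
$$
\end{lemma}

\begin{proof}
The scheme $X=\Proj(B\otimes_A\widehat A)$ is proper over the local ring $\widehat A$ and has finite closed fiber $Z$, so it is finite over $\widehat A$. Since $\widehat A$ is complete, $X$ is a disjoint union of local schemes $\Spec(C_j)$, one for each $p_j$. As $Z$ is reduced, $C_j/\nn C_j=\kk$. Nakayama's lemma gives $C_j=\widehat A/\aaa_j$ for a proper ideal $\aaa_j$.

The morphism $\Spec(C_j)\to\PP^{n-1}$ is given by a vector in $C_j^{\,n}$ with a unit entry, and we let $\widetilde p_j$ be any lift of this vector. The claim now follows from the flatness of $\widehat A$ and the exact sequence
$$
0\to\HH^0_\mm(B)_\nu\otimes_A\widehat A\to B_\nu\otimes_A\widehat A\to\HH^0(X,\OO_X(\nu))\to\HH^1_\mm(B)_\nu\otimes_A\widehat A\to0 .\qedhere
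$$
\end{proof}

\begin{corollary}\label{cor_local}
Assume Setup~\ref{setup_local}.
\begin{enumerate}
\item[(i)] For $0\le\nu\le\delta$, one has $\Ext^1_A(B_{\delta-\nu},A)_\nn=0$ if and only if $Z$ is independent in degree $\nu$.
\item[(ii)] If $Q\in\widehat P_\nu$ vanishes at all the $\widetilde p_j$, then its image in $R_\nu$ belongs to $\TT(g)$.
\item[(iii)] Let $Z=Z_1\cup\cdots\cup Z_s$. For each $a$, let $G_a\in R$ be a form vanishing on $Z_a$, and suppose that $Z_a$ is independent in degree $\deg(G_a)$. Then $G_1\cdots G_s\in\TT(g)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm_Jou}(ii), Lemma~\ref{lem_local} and Nakayama's lemma. Part (ii) holds because $\TT_\nu$ and $\TT_\nu\otimes_A\widehat A$ have the same image in $R_\nu$.

For (iii), the evaluation map $\widehat P_{\deg(G_a)}\to\widehat A^{\,Z_a}$ is surjective modulo $\nn$, hence split surjective. So $G_a$ lifts to a form that vanishes at $\widetilde p_j$ for all $p_j\in Z_a$. Apply (ii) to the product of these lifts.
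\end{proof}

Our special systems come from the following dimension count.

\begin{lemma}\label{lem_general}
Let $Z\subset W\subset\PP^{n-1}$, with $Z$ finite and $W$ closed. Let $V_i\subset(I_Z)_{d_i}$ be affine subspaces, and put $V=\prod_iV_i$. Suppose that:
\begin{enumerate}
\item[(a)] for each $i$ and each $q\notin W$, some member of $V_i$ does not vanish at $q$;
\item[(b)] a general $g\in V$ has no zero on $W\setminus Z$;
\item[(c)] for each $p\in Z$, some $g\in V$ has Jacobian matrix of rank $n-1$ at $p$.
\end{enumerate}
Then the zero scheme of a general $g\in V$ is the reduced scheme $Z$.
\end{lemma}

\begin{proof}
By (a), the set of $g\in V$ vanishing at a given $q\notin W$ is empty or has codimension $n$. The point $q$ varies in dimension at most $n-1$, so a general $g$ has no zero outside $W$. By (b), its zero set is $Z$. The rank condition in (c) is open and $V$ is irreducible, so all these zeros are simple.
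\end{proof}

\begin{lemma}\label{lem_torsionfree}
The $A$-module $B_t$ is torsion-free for $0\le t\le\delta$.
\end{lemma}

\begin{proof}
The ring $B$ is a complete intersection, so its associated primes are minimal. Thus they are among $\TT/I$ and $\mm/I$, which contract to $(\Res)$ and $(0)$ in $A$. It suffices to show that $B_t$ is free at $(\Res)$.

Apply Lemma~\ref{lem_general} with $Z=W$ a single point and $V_i=(I_Z)_{d_i}$. We obtain a system $g$ with exactly one zero, which is simple. Then $\Res\in\nn$, and $\Ext^1_A(B_t,A)_\nn=0$ by Corollary~\ref{cor_local}(i). So $\Ext^1_A(B_t,A)$ vanishes over the discrete valuation ring $A_{(\Res)}$, and $B_t$ is free there.
\end{proof}

The next result is the obstruction used in both main theorems.

\begin{proposition}\label{prop_vanishing}
Assume Setup~\ref{setup_local}, and let $0\le\nu\le\delta$. If $Z$ is dependent in degree $\nu$, then $\SSS(g)_\nu=(g)_\nu$.
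\end{proposition}

\begin{proof}
We must show that every subresultant form of degree $\mu\le\nu$ lies in $I+\nn P$. Put $t=\delta-\mu$ and $r=h_t$. The set $Z$ is dependent in degree $\mu$, so $(B_t)_\nn$ is not free by Corollary~\ref{cor_local}(i).

Suppose that $\Delta_t(b_1\wedge\cdots\wedge b_r)\notin\nn$ for some $b_1,\ldots,b_r\in B_t$. Omitting one $b_i$ at a time gives $r$ subresultant functionals, and together they define a surjection $(B_t)_\nn\to A_\nn^{\,r}$. Its source is torsion-free of rank $r$ by Lemma~\ref{lem_torsionfree}. The surjection is therefore an isomorphism, which is a contradiction.

Hence every subresultant functional $u$ on $B_t$ takes values in $\nn$. The formula defining $\Theta$ then shows that $\Theta(u)\in\nn B_\mu$.
\end{proof}

\section{When subresultant forms generate}\label{sect_class}

\begin{theorem}\label{thm_classification}
Assume Setup~\ref{setup_main}. The following conditions are equivalent:
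\begin{enumerate}
\item[(i)] $\SSS=\TT$.
\item[(ii)] Either $n=2$, or $n=3$ and $d_3\le3$, or $n=4$ and $d_4=2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(i)}]
Under (ii) we have $\delta-1<d_1+d_2$. Moreover, $h_t$ is nonincreasing for $t\ge d_1$. This is clear for $n=2$, and in the other five cases the sequences $(h_t)$ are
$$
(1,3,3,1),\quad(1,3,4,3,1),\quad(1,3,5,5,3,1),\quad(1,3,6,7,6,3,1),\quad(1,4,6,4,1).
$$
By Lemma~\ref{lem_BR}, it suffices to prove for $d_1\le t\le\delta-1$ that the systems with a nonzero syzygy of degree $t$ have codimension at least $h_t+1$.

Dividing such a syzygy by the greatest common divisor of its entries, we obtain a syzygy
$$
a=(a_1,\ldots,a_n)\in E_s:=\bigoplus_iR_{s-d_i},\qquad d_1\le s\le t,
$$
whose entries have no common factor. Call such a vector \emph{primitive}, and set
$$
\kappa(a)=\dim_\kk\big[R/(a_1,\ldots,a_n)\big]_s .
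$$

\smallskip
\noindent\emph{Claim.} For each $\kappa\ge0$, the primitive vectors $a$ with $\kappa(a)=\kappa$ have codimension at least $\kappa$ in $E_s$.
\smallskip

Assume the claim. For fixed $a$, the systems $g$ with $\sum_ia_ig_i=0$ form a linear space of codimension $\dim R_s-\kappa(a)$. This space depends only on the line spanned by $a$. Hence the systems with a primitive syzygy of degree $s$ have codimension at least
$$
\dim R_s-\dim E_s+1\;=\;h_s+1\;\ge\;h_t+1,
$$
as required.

We now prove the claim. If some $a_i$ is a nonzero constant, then $\kappa(a)=0$, so we may discard these vectors. If $n=2$, the remaining primitive vectors are regular sequences. The ring $R/(a_1,a_2)$ then has socle degree $2s-d_1-d_2-2<s$, and again $\kappa(a)=0$.

For $n\ge3$, a remaining primitive vector has at least two nonzero entries of positive degree. This leaves five possibilities for the degrees $(s-d_1,\ldots,s-d_n)$.

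\smallskip
\emph{Degrees $(1,1,0)$.} The constant entry is zero, which is one condition, and the two linear forms are independent. Thus $\kappa(a)=1$.

\smallskip
\emph{Degrees $(1,1,1)$.} The entries span a space of dimension $3$ or $2$. These loci have codimensions $0$ and $1$, and $\kappa(a)$ equals $0$ and $1$, respectively.

\smallskip
\emph{Degrees $(1,1,1,1)$.} The entries span a space of dimension $4$, $3$ or $2$. These loci have codimensions $0$, $1$ and $4$, and $\kappa(a)$ equals $0$, $1$ and $4$, respectively.

\smallskip
\emph{Degrees $(2,1,1)$.} If $a_2,a_3$ are independent, then $\kappa(a)\le1$, with equality only when $a_1$ vanishes at their common zero. This is one condition. The locus where $a_2,a_3$ are dependent has codimension $2$. There they span a single linear form that does not divide $a_1$, so $\kappa(a)=2$.

\smallskip
\emph{Degrees $(2,2,2)$.} Here $s=5$. Two linear combinations $q_1,q_2$ of the entries form a regular sequence, and we can write $(a_1,a_2,a_3)=(q_1,q_2,q_3)$ with $q_3\in R_2$. Let $\Gamma\subset\Gamma'\subset\PP^2$ be the schemes defined by $(q_1,q_2,q_3)$ and $(q_1,q_2)$. For $j\ge2$ we have $[R/(q_1,q_2)]_j=\HH^0(\OO_{\Gamma'}(j))$. Taking the cokernel of multiplication by $q_3$ from degree $3$ to degree $5$ shows that $\kappa=\kappa(a)$ is the length of $\Gamma$. The case $j=2$ shows that $\Gamma$ imposes $\kappa$ conditions on each of the three conics. Subschemes of length $\kappa$ in $\PP^2$ form a family of dimension $2\kappa$ \cite{Fo}. So the codimension is at least $3\kappa-2\kappa=\kappa$.
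\end{proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Suppose that (ii) fails. We will find a system $g$ as in Setup~\ref{setup_local}, an integer $1\le\nu\le\delta$, and a linear form $L$ vanishing on $Z$, such that:
\begin{enumerate}
\item[(1)] $Z$ is dependent in degree $\nu$;
\item[(2)] $Z$ is a union of $\nu$ sets of linearly independent points;
\item[(3)] $L^\nu\notin(g)$.
\end{enumerate}
Then $L^\nu\in\TT(g)$ by Corollary~\ref{cor_local}(iii), whereas $L^\nu\notin\SSS(g)$ by Proposition~\ref{prop_vanishing}. Hence $\SSS\ne\TT$.

\smallskip
\emph{Case 1: $n\ge3$ and $d_n\ge4$.}
Choose a line $\Lambda\subset\PP^{n-1}$, a point $q\notin\Lambda$, and a form $\gamma\in R_{d_n}$ that cuts out a set $Z$ of $d_n$ distinct points on $\Lambda$. Put
$$
W=\Lambda\cup\{q\},\qquad V_i=(I_W)_{d_i}\ \text{ for } i<n,\qquad V_n=\gamma+(I_\Lambda)_{d_n}.
$$
The quadrics in $I_\Lambda I_q$ have no common zero outside $W$, and they generate the ideal of $\Lambda$ locally along $\Lambda$. This gives conditions (a) and (c) of Lemma~\ref{lem_general}. Condition (b) holds because a general member of $V_n$ does not vanish at $q$. So a general $g\in V$ has zero scheme $Z$.

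Let $\nu=d_n-2$. Forms of degree $\nu$ on a line make up a space of dimension $d_n-1$, which gives (1). Since $2\nu\ge d_n$, the set $Z$ is a union of $\nu$ pairs of distinct points, which gives (2). Choose $L\in(I_\Lambda)_1$ with $L(q)\ne0$. As $\nu<d_n$, every element of $(g)_\nu$ vanishes at $q$. This gives (3).

\smallskip
\emph{Case 2: $d_n\le3$.}
Now either $n\ge4$ and $d_n=3$, or $n\ge5$ and $d_n=2$. Let $\nu=d_1$. We choose a set $J$ of indices, a linear subspace $\Lambda\subsetneq\PP^{n-1}$ of dimension $|J|$, and a grid $Z$ in an affine chart of $\Lambda$. Fix distinct scalars $\lambda_0,\lambda_1,\lambda_2$, and write $ij$ or $ijl$ for the point with affine coordinates $(\lambda_i,\lambda_j)$ or $(\lambda_i,\lambda_j,\lambda_l)$.
\begin{itemize}
\item If $d_1=2$ and $d_n=3$, take $J=\{1,n\}$ and $Z=\{00,01,10\}\cup\{02,11,12\}$.
\item If $d_1=d_n=3$, take $J=\{1,n\}$ and $Z=\{00,01,12\}\cup\{10,11,22\}\cup\{20,21,02\}$.
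\item If $d_1=d_n=2$, take $J=\{1,2,3\}$ and $Z=\{000,100,010,001\}\cup\{111,011,101,110\}$.
\end{itemize}
Each displayed subset consists of linearly independent points, which gives (2). In each case $Z$ is a reduced complete intersection in $\Lambda$, cut out by forms $\gamma_i$ of degree $d_i$ for $i\in J$. It has $6$, $9$ or $8$ points, and it lies on one conic, two independent plane cubics or three independent quadric surfaces of $\Lambda$, respectively. So it imposes at most $5$, $8$ or $7$ conditions in degree $\nu$, which gives (1).

Put $\gamma_i=0$ for $i\notin J$. Lemma~\ref{lem_general} applies with $W=\Lambda$ and $V_i=\gamma_i+(I_\Lambda)_{d_i}$. For condition (c), note that there are $n-|J|$ indices outside $J$, while $\Lambda$ has codimension $n-1-|J|$. Thus a general $g\in V$ has zero scheme $Z$.

Fix $0\ne L\in(I_\Lambda)_1$, and take $g\in V$ general. Since $\nu=d_1$, the space $(g)_\nu$ is spanned by the $g_i$ of degree $\nu$. Suppose that $L^\nu$ is a linear combination of them. Restricting to $\Lambda$ shows that no $g_i$ with $i\in J$ occurs. The remaining forms are at most $n-2$ general elements of $(I_\Lambda)_\nu$. This space contains $LR_{\nu-1}$, so it has dimension at least $n$. Their span therefore does not contain the fixed nonzero vector $L^\nu$. This contradiction gives (3).
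\end{proof}

\section{New generators in an unbounded range of degrees}\label{sect_new}

We now count the generators that are missing in a given degree, even after all inertia forms of smaller degree have been added to $\SSS$.

\begin{theorem}\label{thm_every_degree}
Assume Setup~\ref{setup_main} with $n\ge3$, and let $2\le\nu\le d_1-2$. The $A$-module $\big[\TT/(\SSS+\mm\TT)\big]_\nu$ requires at least
$$
\binom{\nu+n-2}{n-2}-\nu(n-2)
$$
generators, and this number is positive.
\end{theorem}

\begin{proof}
The binomial coefficient counts the monomials of degree $\nu$ in $x_1,\ldots,x_{n-1}$. Among them are $x_1^\nu$ and the $\nu(n-2)$ monomials $x_1^{\nu-a}x_j^a$ with $1\le a\le\nu$ and $2\le j\le n-1$. This proves positivity.

Write $N_j=\dim_\kk R_j$, so that the binomial coefficient equals $N_\nu-N_{\nu-1}$. We will construct a system $g$ with
\begin{equation}\label{eq_goal}
\SSS(g)_\nu=0,\qquad\TT(g)_{\nu-1}=0,\qquad\dim_\kk\TT(g)_\nu\ge N_\nu-N_{\nu-1}-\nu(n-2).
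\end{equation}
The first two equalities show that specialization at $g$ induces a surjection
$$
\big[\TT/(\SSS+\mm\TT)\big]_\nu\otimes_AA/\nn\longrightarrow\TT(g)_\nu .
$$
The theorem then follows from the inequality in \eqref{eq_goal}.

\smallskip
\emph{Step 1: the system $g$.}
Let $p_1,\ldots,p_{\nu+2}$ be distinct points on a line $\Lambda$. The space $(I_\Lambda)_{\nu-1}$ has dimension $N_{\nu-1}-\nu\ge1$. Choose a set $Z'$ of $N_{\nu-1}-\nu-1$ points that impose independent conditions on this space, and put
$$
Z=\{p_1,\ldots,p_{\nu+2}\}\cup Z',\qquad e=|Z|=N_{\nu-1}+1 .
$$
The restriction map
\begin{equation}\label{eq_restriction}
R_j\longrightarrow(R/I_\Lambda)_j\oplus\kk^{Z'}
\end{equation}
is surjective for $j=\nu-1$. It is also surjective for $j\ge\nu$, as one sees by multiplying $(I_\Lambda)_{\nu-1}$ by a power of a linear form with no zero on $Z'$. Hence $Z\setminus\{p_1\}$ is independent in degree $\nu$, and $Z$ is independent in degree $\nu+1$. On the other hand, $Z$ is dependent in degree $\nu$, because it contains $\nu+2$ collinear points.

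Independence in degree $\nu+1$ implies that $I_Z$ is $(\nu+2)$-regular. So it is generated in degrees at most $\nu+2\le d_1$. Lemma~\ref{lem_general}, with $W=Z$ and $V_i=(I_Z)_{d_i}$, gives a system $g$ with zero scheme $Z$. By Proposition~\ref{prop_vanishing}, we have $\SSS(g)_\nu=(g)_\nu=0$.

\smallskip
\emph{Step 2: inertia forms of degree $\nu-1$.}
Let $U\subset(\PP^{n-1})^e$ be the open set of tuples of distinct points that are independent in degree $d_1$. Consider the pairs $(Y,g')$ in which $Y\in U$ and $g'$ is a system vanishing on $Y$. They form a vector bundle over $U$, which is an irreducible variety containing $(Z,g)$.

Let $Q\in\TT_{\nu-1}$. For every such pair, the specialization of $Q$ at $g'$ vanishes on $Y$. A general $Y$ lies on no hypersurface of degree $\nu-1$, since $e>N_{\nu-1}$. So the specialization of $Q$ is zero on a dense set of pairs, and therefore on all of them. This proves that $\TT(g)_{\nu-1}=0$.

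\smallskip
\emph{Step 3: inertia forms of degree $\nu$.}
Choose an affine chart containing $Z$, with coordinates $z,w_1,\ldots,w_{n-2}$, in which $\Lambda$ is given by $w_1=\cdots=w_{n-2}=0$. Let $(O,\mathfrak{o})$ be the completed local ring of $(\mathbb{A}^{n-1})^e$ at $Z$. We have universal points
$$
\pi_j=(z_j,w_{j,1},\ldots,w_{j,n-2})\in O^{\,n-1}
$$
lifting the $p_j$. Identify $F=O\otimes_\kk R_\nu$ with the module of polynomials of degree at most $\nu$ in $z,w_1,\ldots,w_{n-2}$.

The differences of $z_1,\ldots,z_{\nu+2}$ are units. After a change of coordinates $w_l\mapsto w_l-\alpha_l-\beta_lz$ with $\alpha_l,\beta_l\in\mathfrak{o}$, we may assume that $w_{1,l}=w_{2,l}=0$ for all $l$. Set
$$
\cc=\big(w_{j,l}\mid 3\le j\le\nu+2,\ 1\le l\le n-2\big)\subset\mathfrak{o}.
$$
This ideal is generated by $\nu(n-2)$ elements.

Let $K\subset F$ consist of the polynomials vanishing at $\pi_2,\ldots,\pi_e$. Since $Z\setminus\{p_1\}$ is independent in degree $\nu$, the module $K$ is a direct summand of $F$ of rank $N_\nu-N_{\nu-1}$. Its reduction $K/\mathfrak{o}K$ is the space of forms of degree $\nu$ vanishing on $Z\setminus\{p_1\}$. Consider the $O$-linear map
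$$
\varepsilon:F\to O,\qquad \varepsilon(Q)=\sum_{j=1}^{\nu+2}\frac{Q(\pi_j)}{\prod_{1\le i\le\nu+2,\;i\ne j}(z_j-z_i)} .
$$
On polynomials in $z$ alone, this is a divided difference of order $\nu+1$, so it vanishes on those of degree at most $\nu$. Every other monomial is divisible by some $w_l$. Hence $\varepsilon(F)\subset\cc$.

We claim that $\varepsilon(K)=\cc$. Fix $3\le j\le\nu+2$ and $1\le l\le n-2$. By \eqref{eq_restriction}, there is a polynomial $G$ over $\kk$ of degree at most $\nu-1$ that vanishes on $Z'$, takes the value $1$ at $p_j$, and vanishes at the other points among $p_3,\ldots,p_{\nu+2}$. Then $w_lG$ vanishes on $Z$, so some $Q\in K$ is congruent to $w_lG$ modulo $\mathfrak{o}F$. Modulo $\mathfrak{o}\cc$, the element $\varepsilon(Q)$ is congruent to $\varepsilon(w_lG)$, and hence to a unit multiple of $w_{j,l}$. Nakayama's lemma proves the claim.

On $K$, the map $\varepsilon$ is a unit multiple of evaluation at $\pi_1$. Its kernel $K'$ thus consists of the polynomials that vanish at all the universal points. The exact sequence
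$$
K'/\mathfrak{o}K'\to K/\mathfrak{o}K\to\cc/\mathfrak{o}\cc\to0
$$
shows that the image of $K'$ in $R_\nu$ has dimension at least $N_\nu-N_{\nu-1}-\nu(n-2)$.

Finally, the affine coordinates of the points $\widetilde p_j$ from Lemma~\ref{lem_local} define a local homomorphism $O\to\widehat A$. It carries each element of $K'$ to a form that vanishes at all the $\widetilde p_j$ and has the same image in $R_\nu$. By Corollary~\ref{cor_local}(ii), the image of $K'$ lies in $\TT(g)_\nu$. This completes the proof of \eqref{eq_goal}.
\end{proof}

In the first case covered by Theorem~\ref{thm_every_degree}, an inertia form outside $\SSS$ can be written down without passing to a completion.

\begin{example}\label{ex_quartics}
Let $n=3$ and $d_1=d_2=d_3=4$, so that $\delta=9$. Let $v,v'\in R_2$ be conics meeting in four distinct points $q_1,\ldots,q_4$, for which we fix coordinate vectors. Let $Q_0,Q_0',Q_1,\ldots,Q_4$ be $\kk$-linear combinations of subresultant forms of degree three. Set
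$$
D=\det\big(\,Q_i(x)\ \ Q_i(q_1)\ \ Q_i(q_2)\ \ Q_i(q_3)\ \ Q_i(q_4)\,\big)_{0\le i\le4},
$$
and define $D'$ in the same way with $Q_0'$ in place of $Q_0$. Both are cubic inertia forms that vanish at the $q_j$. So there are unique $\ell_1,\ell_2,\ell_1',\ell_2'\in P_1$ with
$$
D=\ell_1v+\ell_2v'\qquad\text{and}\qquad D'=\ell_1'v+\ell_2'v' .
$$
The quadric
$$
H=\ell_1\ell_2'-\ell_2\ell_1'
$$
satisfies $vH=\ell_2'D-\ell_2D'\in\TT$. Since $\TT$ is prime and $v\notin\TT$, it is an inertia form.

We check that $H\notin\SSS$ for a suitable choice of the cubics. Take $g$ as in Case~1 of the proof of Theorem~\ref{thm_classification}, with four zeros on a line $L=0$ that avoids the $q_j$. These zeros are independent in degree three. Since $B_6$ has projective dimension at most one, Corollary~\ref{cor_local}(i) shows that it is free at $\nn$. Thus the specializations of the cubic subresultant forms span $\TT(g)_3$. This space contains $LR_2$ by Corollary~\ref{cor_local}(iii).

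We may therefore choose $Q_0$ and $Q_0'$ to specialize to $Lv$ and $Lv'$. As the $q_j$ are independent in degree two, we may also choose $Q_1,\ldots,Q_4$ so that the matrix $(Q_i(q_j))_{1\le i,j\le4}$ specializes to the identity. Then $D$ and $D'$ specialize to $Lv$ and $Lv'$, and so $H$ specializes to $L^2$. But $\SSS(g)_2=0$ by Proposition~\ref{prop_vanishing}. Hence $H\in\TT_2\setminus\SSS_2$.
\end{example}

\end{document}
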